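# Near-Optimal $k$-Committee Election with an Optimal Number of Value Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

In metric $k$-committee election, $n$ agents rank $m$ candidates by distance, and we seek $k$ candidates that minimize the sum of the $\ell$ largest agent costs. Rankings alone give no bounded distortion. Earlier mechanisms reach a constant distortion by asking for some distances through *value queries*.

We show that distortion $1+\varepsilon$ is attainable with $O_\varepsilon\big(k\log n+\frac{nk}{\ell}\log m\big)$ queries in total, in every metric space and with arbitrary candidate locations. For the utilitarian objective ($\ell=n$) this is $O_\varepsilon(k\log(nm))$. The previous bound in general metrics was $O(k^2\log^3 n)$, for constant distortion, and it required the candidates to be the agents.

We also prove a matching lower bound. Over a wide range of parameters, beating distortion $\min\{3,1+n/\ell\}$ by any constant takes $\Omega\big(\frac{nk}{\ell}\log m\big)$ queries. In that range, all fixed distortion targets between $1$ and this threshold have the same query complexity, up to constant factors.

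## 1 Introduction

Voters can usually rank the available outcomes, but find it harder to say how much each outcome costs them. *Distortion* [PR06] measures the resulting loss. It is the worst-case ratio between the cost of the chosen outcome and the optimal cost. In the metric model [ABEPS18], costs are distances in a metric space that the mechanism does not see.

We consider the election of a committee of at most $k$ candidates, where each agent pays her distance to the nearest member. The objective is the $\mathrm{Top}_\ell$-cost, the sum of the $\ell$ largest payments. This *$\ell$-centrum* problem includes $k$-center ($\ell=1$) and $k$-median ($\ell=n$).

For $k\ge3$, no rule that uses only rankings has bounded distortion [CSV22]. Burkhardt et al. [BCFRSS24] and Pulyassary and Swamy [PS25] showed that a few value queries restore constant distortion. Their results leave open how much of the remaining loss is unavoidable: *can a small number of queries give a nearly optimal committee, and how many are needed?*

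### 1.1 Our contributions

**Theorem 1.1.** *For every $\varepsilon\in(0,1)$ there is a randomized mechanism that always makes at most*
$$\mathrm{poly}(1/\varepsilon)\cdot\Big(k\log n+\frac{nk}{\ell}\log m\Big)$$
*value queries and, with probability at least $1-\varepsilon$, returns at most $k$ candidates of $\mathrm{Top}_\ell$-cost at most $(1+\varepsilon)\,\mathrm{OPT}$.*

**Theorem 1.2.** *For every $\zeta\in(0,1)$ there is a constant $C$ with the following property. Let $M=\lfloor m/k\rfloor$, and suppose that $M\ge C(\frac n\ell\log n)^2$ and $\ell\ge Ck\log M$. Suppose that a mechanism returns, on every instance and with probability at least $1/2$, a committee of cost at most*
$$\big(1+(1-\zeta)\min\{2,n/\ell\}\big)\,\mathrm{OPT}.$$
*Then it makes at least $\frac1C\cdot\frac{nk}{\ell}\log M$ queries in the worst case.*

The two bounds match in all four parameters.

**Corollary 1.3.** *Fix a target distortion in $(1,2)$, or in $(1,3)$ if $\ell\le n/2$. Let $C$ be a sufficiently large constant, and let $m\ge n^2$ and $\ell\ge Ck\log m$. Then reaching the target with probability $1/2$ has query complexity $\Theta\big(\frac{nk}{\ell}\log m\big)$. For $\ell=n$, the condition $m\ge n^2$ can be replaced by $m\ge n$ and $k\le n^{0.99}$.*

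For $\ell\le n/2$ the threshold $3$ cannot be raised in general. When $k=1$, distortion $3$ is attainable for every $\ell$ without queries [GHS20].

| Source | Setting | Objective | Distortion | Total queries |
|---|---|---|---|---|
| [BCFRSS24] | candidates are the agents | $\ell=n$ | $O(1)$ | $O(k^4\log^5n)$ |
| [PS25] | candidates are the agents | any $\ell$ | $O(1)$ | $O(k^2\log^2n\log\ell)$ |
| [FGP24] | the line | $\ell=n$ | $O(1)$ | $O(k\log n)$ |
| Theorem 1.1 | general | any $\ell$ | $1+\varepsilon$ | $O_\varepsilon(k\log n+\frac{nk}{\ell}\log m)$ |
| Theorem 1.2 | general | $\ell\ge Ck\log M$, large $M$ | below $\min\{3,1+n/\ell\}$ | $\Omega(\frac{nk}{\ell}\log M)$ |

*Table 1: Total query complexity.*

These results concern queries, not running time. Our mechanism enumerates committees, and we have not optimized the large polynomial in $1/\varepsilon$.

**Technical contributions and overview.** A natural plan is to sample a coreset and learn each sampled agent's distances by binary search. A standard coreset has about $k\log m$ agents, so this plan costs at least $k\log^2m$ queries. It also needs a rough clustering to start from. Our mechanism has three parts.

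1. **Rough clustering (Sections 3.1–3.3).** With $O_\varepsilon(k\log n)$ queries we split the agents into at most $2k$ cells, each with a representative agent. Candidates cannot be queried, so all measurements are made by agents.

2. **Distances from the representatives (Section 3.4).** We measure these distances accurately only at scales at which a representative has a neighbor. This takes $O_\varepsilon(k)$ binary searches in total, whatever the aspect ratio. Some nearly optimal committee depends on no other scale.

3. **Learning the committee (Section 4).** We run multiplicative weights over all committees. Each round samples one agent and queries her at quantiles of the *current distribution over committees*. Her ranking turns the answers into lower bounds on her cost for every committee. These bounds are accurate on average under the current distribution, which is all that the regret analysis needs. On average, a round costs $O_\varepsilon(1)$ queries.

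### 1.2 Related work

For a single winner and no queries, the optimal deterministic distortion is $3$ [GHS20]. The optimal randomized distortion lies between $2.1126$ [CR22] and $2.1361$ [Sha26]; see also [CFHRWY26]. Value queries, and their use in binary search along a ranking, come from Amanatidis et al. [ABFV21]. Bhaskar et al. [BKP26] obtain distortion $1+\varepsilon$ with $\widetilde O_\varepsilon(m)$ total queries for a single winner under unit-sum utilities.

The closest works are the three in Table 1. Burkhardt et al. also prove lower bounds for constant distortion, and [PS25] also bounds the number of queries per agent. Gadekar et al. [GGTT26] study committees with group constraints.

We use several known ideas:

- The threshold form of $\mathrm{Top}_\ell$ is used as in [CS19, PS25].
- Querying the farthest member of a cell, and rounding ranks to powers of two, appear in [BCFRSS24].
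- Our rule for opening centers is in the spirit of [Mey01, MP03], combined with the doubling method of [CCFM04].
- Counting relevant scales is a net-tree argument [HM06].
- Sampling around a bicriteria solution, with very distant centers treated separately, is standard for coresets [Che09, CSS21].
- Distances in $\{1,3\}$ are a standard device in distortion lower bounds [CR22].

## 2 Preliminaries

Let $\mathcal C$ be the set of $n$ agents and $A$ the set of $m$ candidates. The distances satisfy $d(v,a)\le d(v,b)+d(w,b)+d(w,a)$, so they extend to a pseudometric on $\mathcal C\cup A$. Each agent's ranking of $A$ is consistent with $d$. We write $\mathrm{top}(v)$ for her first choice and $r_v=d(v,\mathrm{top}(v))$.

A *mechanism* sees all rankings and may adaptively query values $d(v,a)$. One query reveals $d(v,S)=\min_{a\in S}d(v,a)$, because the ranking identifies the minimizer. A *search by $v$ at $x$* is a binary search that finds $\{a:d(v,a)\le x\}$. It costs $O(\log m)$ queries. We assume $k<n$ and $k<m$, since otherwise we can elect every first choice. Logarithms are in base two.

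For $x\in\mathbb R_{\ge0}^{\mathcal C}$, write $\|x\|=\mathrm{Top}_\ell(x)$. This is a monotone norm, and
$$\|x\|=\min_{t\ge0}\Big(\ell t+\sum_v(x_v-t)^+\Big),\tag{1}$$
where the $\ell$-th largest entry of $x$ attains the minimum. Also $\sum_vx_v\le\frac n\ell\|x\|$.

A *committee* is a nonempty set $S$ of at most $k$ candidates. For any set $S$ of candidates, let $\mathrm{cost}(S)=\|(d(v,S))_v\|$. Fix an optimal committee $O$, of cost $\mathrm{OPT}$. It partitions the agents into at most $k$ *clusters*. Let $t^*\le\mathrm{OPT}/\ell$ be the $\ell$-th largest value of $d(v,O)$. We have $\|r\|\le\mathrm{OPT}$, and
$$\mathrm{cost}(S)\le\|r\|+\|(d(\mathrm{top}(v),S))_v\|.\tag{2}$$

We use the Chernoff bounds for a sum $X$ of independent indicators with mean $\mu$. They state that $\Pr[X\le(1-s)\mu]\le e^{-s^2\mu/2}$ and $\Pr[X\ge x]\le(e\mu/x)^x$. The second bound is at most $2^{-x}$ when $x\ge6\mu$.

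Set $\alpha=c\varepsilon^2$ for a small absolute constant $c\le1/50$, and set $\gamma=1/\lceil\alpha^{-5}\rceil$. In Sections 3 and 4, the notation $O(\cdot)$ hides only absolute constants.

## 3 Computing estimates of OPT

### 3.1 A polynomial estimate

**Lemma 3.1.** *With $O(k\log n)$ queries we can find a committee $S_0$ and a number $R\le5n\,\mathrm{OPT}$ such that $d(\mathrm{top}(v),S_0)\le2R$ for all $v$.*

*Proof.* Maintain a partition of $\mathcal C$, starting with one part. Each part has an arbitrary member $u$ as its head. The ranking of $u$ sorts the values $x_v=d(u,\mathrm{top}(v))$ within the part. The smallest value is $r_u$. We call the largest value the *radius* of the part.

While there are fewer than $k$ parts, take a part of largest radius $R'$. Stop if it is a singleton. Otherwise, split it between two consecutive values that differ by at least $(R'-r_u)/n$. We find such a gap with $O(\log n)$ queries by repeatedly keeping the half of the sorted list with the larger average gap.

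Among all partitions encountered, take one whose largest radius $R$ is smallest. Let $S_0$ consist of the first choices of its heads. Then $d(\mathrm{top}(v),\mathrm{top}(u))\le x_v+r_u\le2R$.

Let $\omega=\max_vd(v,O)\le\mathrm{OPT}$, and suppose that $R>5n\omega$. A singleton has radius at most $\omega$, so the procedure reaches $k$ parts. Every gap it uses exceeds $4\omega$. First choices of agents in one cluster are within $4\omega$ of each other, so no cluster is ever split. The final $k$ parts are therefore the clusters. They have radius at most $3\omega$, a contradiction. ∎

If $R=0$, then $S_0$ is optimal by (2). From now on, assume $R>0$.

### 3.2 A bicriteria solution

Draw independent uniform $\xi_v\in[0,1]$. Let $\tau_v$ be the smallest integer power of two that is at least $\xi_v+k/\ell$. Agents with equal $\tau_v$ form a *class*. There are $O(\log n)$ classes.

The mechanism below maintains a number $f$ and a list $U$ of agents. It queries $r_u$ whenever $u$ joins $U$. A member $u$ is *reliable* if $r_u\le f\tau_u$. An agent is *pending* if she is neither in $U$ nor marked as settled.

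> **Mechanism Bicriteria.** Start with $f=R/(5nk)$ and $U$ empty. Process the classes in increasing order of $\tau$. While the current class has a pending agent, do the following.
>
> 1. If $U$ has no reliable member, append a pending agent of the class to $U$ and go to step 3.
> 2. Assign each pending agent of the class to the reliable member whose first choice she ranks highest, breaking ties by list order. Take a member $u$ with assigned agents. Among them, let $v$ be one whose first choice $u$ ranks lowest. If $d(u,\mathrm{top}(v))\le3f\tau$, settle all agents assigned to $u$. Otherwise append $v$ to $U$.
> 3. While $|U|>2k$, double $f$ and prune $U$. To prune, scan $U$ in order. Remove and settle $u$ if she is within $f\tau_u$ of the first choice of an earlier, retained, reliable member.
>
> If $f$ ever exceeds $6nR/\alpha$, return $S_1=S_0$. Otherwise return $S_1=\{\mathrm{top}(u):u\in U\}$ at the end.

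**Lemma 3.2.** *Bicriteria makes $O(k\log(n/\alpha))$ queries and returns at most $2k$ candidates. With probability at least $1-2\alpha$, we have $\mathrm{cost}(S_1)=O(\alpha^{-2})\,\mathrm{OPT}$.*

*Proof.* **Queries.** Consider a period in which neither $f$ nor the class changes. There are at most $2k+1$ appends. Each member settles her agents at most once, since pending agents move only to newly appended members. A pruning pass also costs $O(k)$ queries. There are $O(\log(n/\alpha))$ periods and passes.

**Invariants.** The following hold after every append, settling step and pruning pass.

* (I) Each $u\in U$ is farther than $f\tau_u$ from the first choice of every earlier reliable member.
* (II) Each settled agent $v$ has a reliable $u\in U$ with $\tau_u\le\tau_v$ and $d(v,u)\le r_v+5f\tau_v$.

Suppose step 2 appends $v$. Then
$$3f\tau<d(u,\mathrm{top}(v))\le r_u+d(v,\mathrm{top}(u))+r_v\le f\tau+2d(v,\mathrm{top}(u)).$$
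This gives (I), because $\mathrm{top}(u)$ is her favorite among the first choices of reliable members. Pruning restores (I) by definition.

Settling in step 2 clearly respects (II). When $f$ doubles to $f'$, each removed member $u$ is within $2f'\tau_u$ of an earlier retained reliable member. So (II) persists, because $5f+2f'\le5f'$.

**The value of $f$.** Let $f^*=3\,\mathrm{OPT}/(\alpha k)$, which exceeds the initial value of $f$. Call $v$ *close* if $d(v,O)\le f^*\tau_v/3$. Since $f^*k/(3\ell)\ge t^*$,
$$\Pr[v\text{ is not close}]\le\Big(\frac{3d(v,O)}{f^*}-\frac k\ell\Big)^+\le\frac3{f^*}\big(d(v,O)-t^*\big)^+ .$$
These probabilities sum to at most $\alpha k$. So with probability at least $1-\alpha$, at most $k$ agents are not close. Assume this event.

Suppose $f\ge f^*$, and let $u,v\in U$ be close agents of one cluster, with $u$ earlier. Then $u$ is reliable, and $d(v,\mathrm{top}(u))\le d(v,O)+2d(u,O)\le f\tau_v$. This contradicts (I). Hence $|U|\le2k$ whenever $f\ge f^*$, and so $f$ never exceeds $2f^*$.

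If the mechanism stops early, then $2f^*>6nR/\alpha$, so $\mathrm{OPT}>nR$. In that case $\mathrm{cost}(S_0)\le3\,\mathrm{OPT}$ by (2).

**Cost.** Otherwise, (II) gives $d(w,S_1)\le r_w+6f\tau_w$ for every agent $w$. In each cluster $P$, consider the $\lceil|P|/2\rceil$ agents nearest to its center. Let $w_P$ be the one among them with the smallest $\xi$. Every $v\in P$ satisfies
$$d(v,S_1)\le d(v,O)+2d(w_P,O)+6f\tau_{w_P}.$$

At least half of $P$ is at distance at least $d(w_P,O)$ from $O$. By (1), the vector with entries $d(w_P,O)$ therefore has norm at most $2\,\mathrm{OPT}$.

The vector with entries $\tau_{w_P}$ has norm at most $2k+2\sum_P|P|\xi_{w_P}$, and $\mathbb E[|P|\xi_{w_P}]\le2$. So this norm is at most $6k/\alpha$ with probability at least $1-\alpha$. Using $f\le2f^*$ completes the proof. ∎

### 3.3 Cells and representatives

Partition the agents into *cells* according to their favorite member of $S_1$. In each cell $P$, do the following.

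* Sample $h=\lceil8\alpha^{-1}\ln(2k/\alpha)\rceil$ agents uniformly with replacement, and query their distances to $S_1$. Let $\mu_P$ be the sample mean.
* Let the *representative* $u$ of $P$ be a sampled agent nearest to $S_1$. Write $u(v)=u$ for $v\in P$. Set $y_u=3\mu_P/\alpha+R/(5n^2)$, so that $y_u\ge r_u$ and $y_u>0$.
* List $P$ by nonincreasing $d(u,\mathrm{top}(v))$, and query this value at positions $1,2,4,\dots$. For the agent $v$ at position $i$, let $\rho_v$ be the value at position $2^{\lfloor\log i\rfloor}$. Then $\rho_v\ge d(u,\mathrm{top}(v))$.

Finally, sample $\lceil2(n/\ell)\ln(1/\alpha)\rceil$ agents uniformly from $\mathcal C$. Let $L$ be the largest $r_v$ in this sample.

We view $y$ as the vector $(y_{u(v)})_v$. Call $v$ *typical* if $d(v,u(v))\le y_{u(v)}$.

**Lemma 3.3.** *With probability at least $1-6\alpha$, all of the following hold.*

(a) *In every cell, at most an $\alpha$ fraction of the agents are not typical.*

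(b) *At most $\ell/2$ agents have $r_v>L$.*

(c) *$\|y\|+\|\rho\|+\ell L=O(\alpha^{-4})\,\mathrm{OPT}$.*

*Proof.* (a) Let $q$ be the $\lceil\alpha|P|\rceil$-th largest value of $d(v,S_1)$ in $P$. Except with probability $e^{-\alpha h/8}\le\alpha/(2k)$, at least $\alpha h/2$ samples have value at least $q$. Then $q\le2\mu_P/\alpha$. So every $v\in P$ with $d(v,S_1)\le q$ has $d(v,u)\le q+\mu_P\le y_u$. Take a union bound over the cells.

(b) The sample contains one of the $\lceil\ell/2\rceil$ agents with largest $r_v$, except with probability $\alpha$.

(c) Assume the conclusion of Lemma 3.2. Let $\mu$ be the vector with entry $\mu_P$ for each $v\in P$. Apply (1) at the $\ell$-th largest value of $d(v,S_1)$, and use Jensen's inequality. This gives $\mathbb E\|\mu\|\le\mathrm{cost}(S_1)$. So $\|\mu\|\le\mathrm{cost}(S_1)/\alpha$, except with probability $\alpha$. Together with $\ell R/(5n^2)\le\mathrm{OPT}$, this bounds $\|y\|$.

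Let $x_v=d(u(v),\mathrm{top}(v))$. Then $x_v\le\mu_P+2d(v,S_1)$. In each cell, charge positions $[2^j,2^{j+1})$ to positions $(2^{j-1},2^j]$. This shows that $\sum_v(\rho_v-t)^+\le2\sum_v(x_v-t)^+$ for every $t$. Hence $\|\rho\|\le2\|x\|\le2\|\mu\|+4\,\mathrm{cost}(S_1)$.

Finally, $L$ is at most $t^*$ plus the sum of $(r_v-t^*)^+$ over the sample. Hence $\mathbb E[\ell L]=O(\log(1/\alpha))\,\mathrm{OPT}$, and Markov's inequality applies. ∎

We call the conclusion of Lemma 3.3 the *good event*.

### 3.4 Distances from the representatives

At any time, let $D(u,a)$ be the supremum of $d(u,a)$ over all metrics consistent with the rankings and the answers so far. The mechanism knows $D$, and $D\ge d$. Put $D(u,S)=\min_{a\in S}D(u,a)$.

The next theorem applies to any known positive numbers $y_u\ge r_u$. For representatives $u,w$, possibly equal, define
$$\delta(u,w)=d(u,w)+y_u+y_w .$$

**Theorem 3.4.** *With $O(k\gamma^{-1}\log^2(1/\gamma)\log m)$ queries we can ensure the following for all representatives $u,w$ and all candidates $a$.*

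(a) *$D(u,\mathrm{top}(w))\le25\,\delta(u,w)$.*

(b) *Let $x=\max\{d(u,a),y_u\}$. If $\gamma x\le\delta(u,w)\le x/\gamma$, then $D(u,a)\le(1+\gamma)x$.*

We prove this in Section 4.3.

### 3.5 A constant-factor estimate

Apply Theorem 3.4 with the numbers $y_u$ from Section 3.3. Let $S_2$ be a committee minimizing $\|(\rho_v+D(u(v),S))_v\|$, and let $B_0$ be the minimum value. By (2),
$$\mathrm{cost}(S_2)\le\|r\|+B_0\le\mathrm{OPT}+B_0.\tag{3}$$
Define
$$B=4B_0+2\ell L+\|y\|+\|\rho\|,\qquad\theta=B/\ell .$$

**Lemma 3.5.** *On the good event, $B=O(\alpha^{-4})\,\mathrm{OPT}$ and $t^*\le\theta/2$.*

*Proof.* Group the representatives by their nearest member $o$ of $O$. From each group choose a $w$ minimizing $d(w,o)+y_w$, and let $S$ consist of the candidates $\mathrm{top}(w)$. For $u$ in the group of $w$, we have $\delta(u,w)\le2(d(u,O)+y_u)$. So $D(u,S)\le50(d(u,O)+y_u)$ by Theorem 3.4(a).

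Also $d(u(v),O)\le\rho_v+2d(v,O)$. Therefore $B_0=O(\|\rho\|+\|y\|+\mathrm{OPT})$, which proves the first claim.

Let $W=\{v:r_v>L\}$, so $|W|\le\ell/2$. By (3),
$$\sum_{v\in W}r_v+(\ell-|W|)t^*\ \le\ \mathrm{OPT}\ \le\ \mathrm{cost}(S_2)\ \le\ \sum_{v\in W}r_v+(\ell-|W|)L+B_0 .$$
Hence $t^*\le L+2B_0/\ell\le\theta/2$. ∎

## 4 A mechanism with distortion $1+\varepsilon$

### 4.1 A proxy objective

Apply Theorem 3.4 a second time, now with the numbers $Y_u=y_u+\theta$. For the rest of the mechanism, $D$ denotes the bounds known after this second application. Set
$$Z_v=\frac{\rho_v+Y_{u(v)}}\gamma,\qquad\Lambda=\sum_vZ_v .$$
By the definition of $B$, we always have
$$\|Z\|\le\frac{2B}\gamma,\qquad\frac B\gamma\le\Lambda\le\frac{2n}{\gamma\ell}B.\tag{4}$$

An agent who is far from all candidates may never be sampled. We therefore subtract a part of her cost that no committee can avoid. Let $b_v=(r_v-\theta)^+$ and $b=\sum_vb_v$. For $0\le t\le\theta$, define
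$$g_v(S,t)=(d(v,S)-t)^+-b_v .$$
Since $r_v\le d(v,S)\le r_v+\rho_v+D(u(v),S)$,
$$0\le g_v(S,t)\le\gamma Z_v+D(u(v),S).\tag{5}$$

Call $v$ *distant* for $S$ if $D(u(v),S)>Z_v$. The mechanism knows which agents are distant. It also knows
$$F(S)=(1+\gamma)\sum_{v\text{ distant for }S}D(u(v),S).$$

Let $h_v(S,t)=g_v(S,t)$ if $v$ is not distant and $g_v(S,t)>\gamma^2Z_v$. Let $h_v(S,t)=0$ otherwise. By (5), $h_v\le2Z_v$. Our proxy objective is
$$\Phi(S,t)=\ell t+F(S)+\sum_vh_v(S,t).$$

We have $d(v,S)\le t+b_v+g_v(S,t)$. By (5), $g_v(S,t)$ exceeds the contribution of $v$ to $\Phi$ by at most $\gamma^2Z_v$. Summing over any $\ell$ agents and using (4) gives
$$\mathrm{cost}(S)\le b+\Phi(S,t)+2\gamma B.\tag{6}$$

An *expert* is a pair $(S,t)$, where $S$ is a committee with $F(S)\le\Lambda$ and $t\in\{\gamma\theta,2\gamma\theta,\dots,\theta\}$. There are at most $m^k/\gamma$ experts.

**Lemma 4.1.** *On the good event, some expert $e^*$ satisfies $b+\Phi(e^*)\le(1+O(\alpha))\,\mathrm{OPT}$.*

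We prove this in Section 4.4.

### 4.2 Learning a committee from quantile queries

Let $\eta=\gamma^2B/\Lambda$. The following procedure takes an agent $v$ and a distribution $p$ over the experts with full support.

> **Procedure Scan$(v,p)$.** Query $r_v$. Then do the following for each of the $1/\gamma$ values of $t$.
>
> 1. List the experts $(S,t)$ for which $v$ is not distant, from worst to best according to her favorite member of $S$. Lay them out from $0$ as consecutive intervals of lengths $p(S,t)$, each open on the left.
> 2. Probe the points $\eta,2\eta,3\eta,\dots$. A probe queries $d(v,S)$ for the expert at that point, which reveals $h_v(S,t)$. Stop at the first value zero or at the end of the list.
> 3. For each listed expert $e$, let $\tilde h(e)$ be the value of the first probe in or after its interval.
>
> Set $\tilde h(e)=0$ whenever this has not defined a value.

**Lemma 4.2.** *Scan returns $\tilde h$ with $0\le\tilde h\le h_v$ and $\langle p,\tilde h\rangle\ge\langle p,h_v\rangle-2\eta Z_v/\gamma$. It makes at most*
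$$1+\frac1\gamma+\frac{\langle p,h_v\rangle}{\gamma^2\eta Z_v}$$
*queries.*

*Proof.* Fix $t$. Let $H(x)$ be the value of $h_v$ at the point $x$, and let $H(x)=0$ beyond the end of the list. The function $H$ is nonincreasing and at most $2Z_v$. For $x$ in the interval of $e$,
$$H(\eta\lceil x/\eta\rceil)\le\tilde h(e)\le h_v(e).$$
The integral of the left side is at least $\int_\eta^\infty H\ge\int_0^\infty H-2\eta Z_v$. Summing over $t$ proves the first claim.

For each $t$, at most one probe returns zero. The total number of positive probes is at most $\Pr_{e\sim p}[h_v(e)>0]/\eta$. Every positive value of $h_v$ exceeds $\gamma^2Z_v$, so Markov's inequality gives the second claim. ∎

> **Mechanism Elect.**
>
> 1. Compute all the quantities in Sections 3 and 4.1. If there is no expert, return $S_2$.
> 2. Give every expert weight $1$. Let $T=\big\lceil4\Lambda\ln(m^k/\gamma)/(\gamma^2B)\big\rceil$.
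> 3. In each round $i=1,\dots,T$, let $p_i$ be the normalized weights. Sample $v$ with probability $Z_v/\Lambda$, and run Scan$(v,p_i)$. For each expert $e=(S,t)$, set
> $$\lambda_i(e)=\ell t+F(S)+\frac\Lambda{Z_v}\,\tilde h(e),$$
> and multiply its weight by $(1-\gamma)^{\lambda_i(e)/(4\Lambda)}$.
> 4. Choose $i$ uniformly, draw $(S,t)$ from $p_i$, and return $S$.
>
> If step 3 is about to exceed $C_0T/(\alpha^2\gamma^4)$ queries, stop and return $S_2$. Here $C_0$ is a large absolute constant.

We use the guarantee of the Hedge algorithm [FS97]. With $N$ experts, losses in $[0,1]$ and multiplier $1-\gamma$, the total loss of the algorithm is at most $\big(L^*\ln\frac1{1-\gamma}+\ln N\big)/\gamma$. Here $L^*$ is the total loss of any fixed expert. The bound holds for every sequence of losses.

*Proof of Theorem 1.1.* Condition on any outcome of step 1 in the good event. We first analyze the mechanism without its query limit.

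**Cost.** Each $\lambda_i(e)$ lies in $[0,4\Lambda]$. By Lemma 4.2, conditioned on the past,
$$\mathbb E\,\lambda_i(e^*)\le\Phi(e^*),\qquad\mathbb E\,\langle p_i,\lambda_i\rangle\ge\langle p_i,\Phi\rangle-2\eta\Lambda/\gamma=\langle p_i,\Phi\rangle-2\gamma B .$$
The Hedge guarantee and the choice of $T$ give
$$\frac1T\sum_i\langle p_i,\lambda_i\rangle\le\frac{1+\gamma}T\sum_i\lambda_i(e^*)+\gamma B .$$
So the expert $e$ drawn in step 4 satisfies
$$\mathbb E\,\Phi(e)\le(1+\gamma)\Phi(e^*)+3\gamma B.\tag{7}$$

By Lemma 3.5, $\gamma B=O(\alpha)\,\mathrm{OPT}$. Combining (6), (7) and Lemma 4.1, the output has expected cost at most $(1+O(\alpha))\,\mathrm{OPT}$. Its cost is never below $\mathrm{OPT}$. So it exceeds $(1+\varepsilon)\,\mathrm{OPT}$ with probability $O(\alpha/\varepsilon)$.

**The query limit.** If $\mathrm{OPT}>B/\alpha$, then $\mathrm{cost}(S_2)\le(1+\alpha)\,\mathrm{OPT}$ by (3). Stopping early is then harmless.

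Suppose instead that $\mathrm{OPT}\le B/\alpha$. Average the query bound of Lemma 4.2 over $v$. Round $i$ makes at most $1+1/\gamma+\langle p_i,\Phi\rangle/(\gamma^4B)$ queries in expectation. By (7) and Lemma 4.1, the average of $\mathbb E\langle p_i,\Phi\rangle$ over the rounds is $O(B/\alpha)$. The expected total is therefore $O(T/(\alpha\gamma^4))$. So the limit is reached with probability at most $\alpha$.

The overall failure probability is $O(\alpha/\varepsilon)$. This is at most $\varepsilon$ when $c$ is small enough.

**Query complexity.** Step 1 makes $\mathrm{poly}(1/\varepsilon)\cdot(k\log n+k\log m+n/\ell)$ queries. By (4), $T\le\mathrm{poly}(1/\varepsilon)\cdot\frac{nk}\ell\log m$. Neither bound depends on the good event. ∎

### 4.3 Measuring the relevant scales: Proof of Theorem 3.4

Query $r_u$ for every representative, and define
$$\Delta(u,w)=\max\{d(u,\mathrm{top}(w)),y_u,y_w\}.$$
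One query reveals $\Delta(u,w)$. Since $r_w\le y_w$, we have $\Delta\le\delta\le4\Delta$.

> **Procedure Scales.** While some ordered pair $(u,w)$ of representatives is unmarked, perform the following step. Pairs with $u=w$ are included.
>
> 1. Learn $z=\Delta(u,w)$.
> 2. Let $u$ search at $\gamma^3z$, at $z/4$, at $4z$, and at every value $z(1+\gamma/2)^i$ in $[\gamma^4z,z/\gamma^4]$, where $i\in\mathbb Z$.
> 3. Mark every pair $(u',w')$ such that $z/4<\Delta(u,w')\le4z$, and either $u'=u$ or $\Delta(u,u')\le\gamma^3z$.

The searches determine which pairs to mark, and $(u,w)$ is one of them.

**Accuracy.** Suppose that $(u',w')$ is marked in the step for $u$ and $z$. Then $d(u,u')\le2\gamma^3z$ in every consistent metric, and $|y_u-y_{u'}|\le\gamma^3z$. Since $z/4<\delta(u,w')\le16z$, it follows that
$$z/5\le\delta(u',w')\le17z .$$
Thus $D(u',\mathrm{top}(w'))\le4z+2\gamma^3z\le25\,\delta(u',w')$. This is (a).

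For (b), let $x=\max\{d(u',a),y_{u'}\}$, and suppose that $\gamma x\le\delta(u',w')\le x/\gamma$. Then $\gamma z/5\le x\le17z/\gamma$, so $d(u,u')\le10\gamma^2x$. Hence $d(u,a)\le(1+10\gamma^2)x$, and this bound lies in the range searched by $u$. Therefore
$$D(u',a)\le(1+\gamma/2)(1+10\gamma^2)x+10\gamma^2x\le(1+\gamma)x .$$

**Number of steps.** Group the steps by the integer $j$ with $2^{j-1}<z\le2^j$. Consider a step $(u,w,z)$ and a later step $(u',w',z')$ in the same group.

Suppose that $u'=u$ or $\Delta(u,u')\le\gamma^3z$. Then $|\Delta(u,w')-z'|\le2\gamma^3z$, so $(u',w')$ would already be marked. Hence $u\ne u'$ and $\delta(u,u')>\gamma^32^{j-1}$.

Let $X$ contain two copies of each representative, with distance $\delta$ between distinct elements. This is a metric space with at most $4k$ points. Choose nested sets $N_{i+1}\subseteq N_i\subseteq X$, for $i\in\mathbb Z$, such that $N_i$ is a maximal set with pairwise distances above $2^i$. Let $s=\lceil\log(8/\gamma^3)\rceil$.

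For a step $(u,w,z)$ in group $j$, let $\pi$ be a point of $N_{j-s}$ nearest to the first copy of $u$. Let $\pi'$ be a point of $N_{j-s}$ nearest to the second copy of $w$. By the separation just proved, different steps in the group have different points $\pi$. Since $2^{j-1}<\delta(u,w)\le2^{j+2}$, the points $\pi$ and $\pi'$ are distinct and within $2^{j+3}$ of each other.

Charge the step to $\pi$ if $\pi\notin N_{j+4}$, and to $\pi'$ otherwise. In both cases the charged point lies in $N_{j-s}\setminus N_{j+4}$. Two points of $N_{j+4}$ cannot share the same $\pi'$, so each point is charged at most twice by the group.

The total number of steps is therefore at most
$$\sum_j2\big(|N_{j-s}|-|N_{j+4}|\big)\le2(s+4)|X|=O(k\log(1/\gamma)).$$
Each step makes $O(\gamma^{-1}\log(1/\gamma))$ searches. ∎

### 4.4 A nearly optimal expert: Proof of Lemma 4.1

The optimal committee may depend on a scale that we did not measure. We move the members of $O$ that do so, and show that the moves cost little. Throughout this proof, $\delta$ is defined using the numbers $Y_u$.

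**The committee $O'$.** For a representative $u$, let $o(u)$ be a nearest member of $O$, and let $x_u=\max\{d(u,O),Y_u\}$. Call $u$ *isolated* if no representative $w$ has $\gamma x_u\le\delta(u,w)\le x_u/\gamma$. Taking $w=u$ shows that an isolated $u$ has $2Y_u<\gamma x_u$. In particular, $x_u=d(u,O)$.

For each $o\in O$ that equals $o(u)$ for some isolated $u$, choose one such representative $u_o$. Put $X_o=d(u_o,o)$, and replace $o$ by $\mathrm{top}(u_o)$. This moves $o$ by at most $2X_o$. Let $O'$ be the resulting committee.

For a replaced $o$, every representative $w$ is of one of two kinds:

* $w$ is *inner* for $o$ if $\delta(u_o,w)<\gamma X_o$;
* $w$ is *outer* for $o$ if $\delta(u_o,w)>X_o/\gamma$.

An inner $w$ satisfies $d(w,O)\ge(1-\gamma)X_o$ and $Y_w<\gamma X_o$.

**Claim 4.3.** *Every representative $w$ has $D(w,O')\le(1+8\gamma)x_w$.*

*Proof.* Let $o=o(w)$. If $o$ was not replaced, then $w$ is not isolated, and Theorem 3.4(b) applies. Otherwise, write $u=u_o$.

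If $w$ is inner, Theorem 3.4(a) gives $D(w,\mathrm{top}(u))\le25\gamma X_o\le x_w$.

If $w$ is outer, let $x=\max\{d(w,\mathrm{top}(u)),Y_w\}$. Then $x\le\delta(w,u)\le2x+2Y_u$, and $2Y_u<\gamma^2\delta(w,u)$. Hence $x\le\delta(w,u)\le3x$. Theorem 3.4(b) now gives $D(w,\mathrm{top}(u))\le(1+\gamma)x$. Moreover, $x\le x_w+2X_o\le x_w+6\gamma x$. The claim follows because $(1+\gamma)/(1-6\gamma)\le1+8\gamma$. ∎

**Remote cells.** Write $g_v^*=g_v(O,t^*)$, which is defined because $t^*\le\theta$. By (1),
$$\sum_vg_v^*=\mathrm{OPT}-\ell t^*-b.\tag{8}$$
This sum is at most $\mathrm{OPT}$. It is also at most $2B$, since $\mathrm{OPT}\le\|r\|+B_0\le\ell\theta+b+B_0$.

Call a cell with representative $u$ *remote* if $d(u,O)\ge Y_u/(2\gamma)$. A typical agent $v$ has $b_v\le r_v\le2y_u$. So in a remote cell she satisfies
$$g_v^*\ge d(u,O)-3y_u-\theta\ge(1-6\gamma)\,d(u,O).\tag{9}$$

Let $G$ be the sum of $d(u(v),O)$ over all agents in remote cells. By (9) and Lemma 3.3(a),
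$$G\le2\sum_vg_v^*\le\min\{2\,\mathrm{OPT},4B\}.$$

If $v$ is distant for $O'$, then Claim 4.3 shows that her cell is remote. It also shows that she contributes at most $(1+10\gamma)\,d(u(v),O)$ to $F(O')$. Hence $F(O')\le2G\le8B\le\Lambda$.

**The threshold.** Let $t_1=6\gamma t^*+6\gamma\theta$, which is at most $9\gamma\theta$. Let $t'$ be the smallest multiple of $\gamma\theta$ that is at least $t^*+t_1$. Then $t'\le t^*+10\gamma\theta\le\theta$. So $e^*=(O',t')$ is an expert.

Put $\epsilon_v=6\gamma\,d(v,O)+3\gamma^2Z_v$. By (1) and (4),
$$\sum_v(\epsilon_v-t_1)^+\le6\gamma\sum_v(d(v,O)-t^*)^++3\gamma^2\sum_v(Z_v-2\theta/\gamma)^+\le6\gamma\,\mathrm{OPT}+6\gamma B.\tag{10}$$

**Contributions of the agents.** We compare the contribution of each agent $v$ to $\Phi(e^*)$ with $g_v^*$. Write $u=u(v)$.

Suppose first that $v$ is distant for $O'$. If she is typical, she contributes at most $g_v^*+16\gamma\,d(u,O)$, by (9). Otherwise she contributes at most $2d(u,O)$.

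Now suppose that $v$ is not distant, so she contributes at most $g_v(O',t')$. Let $o$ be her nearest member of $O$. There are three cases.

1. *The candidate $o$ was not replaced.* She contributes at most $g_v^*$.

2. *It was replaced, and $u$ is inner for $o$.* Her cell is then remote. If she is typical, then
$$d(v,O')\le\delta(u,u_o)<\gamma X_o\le d(v,O),$$
so she contributes at most $g_v^*$. Otherwise she contributes at most $g_v^*+2X_o\le g_v^*+3d(u,O)$.

3. *It was replaced, and $u$ is outer for $o$.* Since $d(o,u)\le2d(v,O)+\rho_v$,
$$X_o/\gamma<\delta(u_o,u)\le2X_o+2d(v,O)+\gamma Z_v .$$
Thus $2X_o\le\epsilon_v$, and she contributes at most $g_v^*+(\epsilon_v-t_1)^+$.

At most an $\alpha$ fraction of each cell is not typical. Summing the contributions and using (10), we obtain
$$\Phi(e^*)\le\ell t^*+10\gamma B+\sum_vg_v^*+(16\gamma+3\alpha)G+6\gamma\,\mathrm{OPT}+6\gamma B .$$
The lemma follows from (8), together with $G\le2\,\mathrm{OPT}$ and $\gamma B=O(\alpha)\,\mathrm{OPT}$. ∎

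## 5 A matching lower bound

We prove Theorem 1.2. Each of $k$ blocks will hide one good candidate. Each queried agent will reveal only about $\ell/n$ bits about the hidden candidate of her block.

Fix an integer $H>5/\zeta$, and take $C$ sufficiently large in terms of $H$. Put $\beta=\min\{1,2\ell/n\}$ and $N=\lfloor n/k\rfloor$.

### 5.1 The random instance

There are $k$ independent blocks, each with $N$ agents and $M$ candidates. An agent is at distance $4n$ from every candidate outside her block. Leftover candidates are at distance $4n$ from every agent. Leftover agents join the first block and are at distance $1$ from all its candidates. They play no further role.

Within a block, proceed as follows.

1. Give each pair $(v,a)$ an independent *grade* $G(v,a)$. It takes each value in $\{1,\dots,H\}$ with probability $\beta/H$, and the value $H+1$ otherwise. Agent $v$ ranks her block first, by decreasing grade, with ties broken in a fixed order.
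2. Choose a uniformly random *hidden candidate* $o$.
3. Give each agent a *cutoff* $c_v$. If $G(v,o)\le H$, set $c_v=G(v,o)-1$. Otherwise draw $c_v$ independently from the distribution $\nu$ with $\nu(H)=1/2$ and $\nu(j)=1/(2H)$ for $0\le j<H$.
4. Set $d(v,a)=3$ if $G(v,a)\le c_v$, and $d(v,a)=1$ otherwise.

For any cutoffs, these distances satisfy the triangle inequality and agree with the rankings. Every agent is at distance $1$ from her block's hidden candidate, so $\mathrm{OPT}=\ell$. A committee that misses a block costs more than $3\ell$.

Call a block *sharp* if each of its candidates $a\ne o$ is at distance $3$ from at least $(1-1/H)^2\beta N/2$ of its agents.

**Lemma 5.1.** *A block is sharp with probability at least $1-1/H^2$.*

*Proof.* Fix $o$ and $a\ne o$. The events $d(v,a)=3$ are independent over $v$. Each has probability at least
$$\frac{\beta^2}2\Big(1-\frac1H\Big)+\frac{\beta(1-\beta)}2\ \ge\ \frac\beta2\Big(1-\frac1H\Big).$$
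By the Chernoff bound and a union bound, the failure probability is at most $M\exp(-\beta N/(8H^2))$. This is at most $1/H^2$, because $\beta N\ge\ell/(2k)\ge(C/2)\log M$. ∎

### 5.2 Finding a hidden candidate

By averaging over the mechanism's coins, it suffices to treat a deterministic mechanism on this random instance. We give it all the grades, and we reveal $c_v$ when it first queries $v$. Define
$$J=\Big\lfloor\frac{\log M}{4\log(2H)}\Big\rfloor,\qquad q=\Big\lfloor\frac J{4eH\beta}\Big\rfloor .$$
Then $q=\Omega_H(\frac n\ell\log M)$.

Call a block *solved* if the mechanism queries at most $q$ of its agents and elects $o$ as its only candidate from that block.

**Lemma 5.2.** *A block is solved with probability at most $1/H^2$.*

*Proof.* Fix all the other blocks. For a set $X$ of agents in this block, let
$$n_X(a)=|\{v\in X:G(v,a)\le H\}| .$$
Call $a$ *exposed* by $X$ if $n_X(a)\ge J$.

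For a fixed $X$ with $|X|\le q$, candidates are exposed independently. Each is exposed with probability at most $(eq\beta/J)^J\le(4H)^{-J}$. Put
$$s=6(4H)^{-J}M+2q\log n+J .$$
There are at most $n^{2q}$ such sets $X$. So, except with probability $2^{-J}$ over the grades, none of them exposes more than $s$ candidates. Fix grades with this property.

Consider a *reference experiment* in which all cutoffs in this block are drawn independently from $\nu$. It does not depend on $o$. Take a transcript in which the set $X$ of agents in this block has been queried. Given $o$, its probability in the real experiment is at most $(2H)^{n_X(o)}$ times its reference probability. Indeed, each agent with $G(v,o)\le H$ contributes a factor of at most $2H$, and every other agent contributes the factor $1$.

Let $E_o$ be the event that one of the following occurs:

* the first at most $q$ queried agents of the block expose $o$;
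* the block is solved with $o$ as the elected candidate.

Cut each transcript at the first moment when $E_o$ occurs. At that moment $n_X(o)\le J$. Hence
$$\Pr[E_o\mid o]\le(2H)^J\Pr\nolimits_{\rm ref}[E_o].$$

In any run of the reference experiment, $E_o$ holds for at most $s+1$ candidates $o$. We now average over $o$ and use $(2H)^J\le M^{1/4}$. The probability that the block is solved is at most
$$2^{-J}+\frac{(2H)^J(s+1)}M\ \le\ 7\cdot2^{-J}+M^{-3/4}(2q\log n+J+1).$$
By the hypothesis on $M$, we have $q\log n\le\frac n\ell\log n\log M\le\sqrt M\log M$. So the bound tends to zero as $M$ grows. It is at most $1/H^2$ when $C$ is large. ∎

*Proof of Theorem 1.2.* Suppose that the mechanism makes at most $qk/H$ queries. Then it queries more than $q$ agents in at most $k/H$ blocks.

By Lemmas 5.1 and 5.2, the expected number of blocks that are solved or not sharp is at most $2k/H^2$. With probability at least $1-2/H>1/2$, there are at most $k/H$ such blocks. Assume this event.

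If the committee misses a block, its cost exceeds $3\,\mathrm{OPT}$. Otherwise it has exactly one member in each block. In at least $(1-2/H)k$ sharp blocks, that member is not the hidden candidate. Since $Nk\ge(1-1/H)n$, the number of agents who pay $3$ is at least
$$\Big(1-\frac5H\Big)\frac{\beta n}2=\Big(1-\frac5H\Big)\min\Big\{\ell,\frac n2\Big\}.$$

The cost is therefore at least $\big(1+(1-5/H)\min\{2,n/\ell\}\big)\,\mathrm{OPT}$. This exceeds the promised bound, since $5/H<\zeta$. So the mechanism must make more than $qk/H=\Omega_H(\frac{nk}\ell\log M)$ queries. ∎

*Proof of Corollary 1.3.* If $m\ge n^2$ and $\ell\ge Ck\log m$, then $M\ge n^2/(2k)$ and $\ell^2/k\ge C^2\log^2n$. If $\ell=n$, $m\ge n$ and $k\le n^{0.99}$, then $M\ge m^{0.01}/2$. In both cases the hypotheses of Theorem 1.2 hold for large $C$, and $\log M=\Omega(\log m)$. Since $m\ge n$, the term $k\log n$ in Theorem 1.1 is absorbed. ∎

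## 6 Conclusions

Rankings together with $O_\varepsilon(k\log(nm))$ value queries suffice to elect a nearly optimal utilitarian committee. For the $\mathrm{Top}_\ell$ objective, the term $k\log m$ grows by a factor $n/\ell$. Over a wide range of parameters, the same number of queries is needed even to beat $\min\{3,1+n/\ell\}$.

Several questions remain open:

- Our bounds do not match when $\ell$ is below $k\log m$.
- The lower bound uses candidates distinct from the agents, so fewer queries may suffice when the two sets coincide.
- The right dependence on $\varepsilon$ is unknown.
- Our results do not narrow the gap for single-winner randomized rules that make no queries.
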